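\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\gamb}{\boldsymbol{\gamma}}
\newcommand{\rhob}{\boldsymbol{\rho}}
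\newcommand{\chib}{\boldsymbol{\chi}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\Phib}{\boldsymbol{\Phi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}

\title{A short justification of the poroelastic flexural shell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\newpage

\begin{abstract}
Mikeli\'c and Tamba\v ca proved that the displacement, strain and pressure of a thin clamped shell obeying the quasi-static Biot equations converge strongly to the solution of a poroelastic flexural shell model as the thickness vanishes. We give a short proof of their theorem, with the same hypotheses and the same norms.

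The pressure of the limit model is inserted as a load into the three-dimensional elasticity equation. The solutions of this static problem converge because the limit stress has zero mean across the thickness. One energy estimate then compares them with the solutions of Biot's equations.

The argument needs no uniform bounds for time derivatives of the three-dimensional solution, no compactness in time and no identification of a limit membrane strain. The facts it uses from shell theory, including the scaled Korn inequality, are proved in the text.

\bigskip
\noindent{\bf AMS classcode} \ 35B25, \ 74F10, \ 74K25, \ 76S05.
\end{abstract}

\section{Introduction}

A shell is a body that fills a narrow neighborhood of a surface. When the thickness is small compared with the size of the surface and with its radii of curvature, one expects the three-dimensional equations to reduce to equations on the surface. In linear elasticity, the reduction to the bending, or flexural, model was justified by Ciarlet, Lods and Miara \cite{CLM}. They write the problem in curvilinear coordinates, dilate the normal variable and pass to the limit on a fixed domain. The book \cite{Ciarlet} gives a full account.

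If the material is porous and saturated by a fluid, the elasticity equations are replaced by Biot's system \cite{Biot}, which couples the displacement with the pore pressure. Plate and shell theories for such materials were obtained on mechanical grounds in \cite{TP}. Rigorous derivations are due to Marciniak-Czochra and Mikeli\'c \cite{MCM} for plates, and to Mikeli\'c and Tamba\v ca for flexural shells \cite{MT} and elliptic membrane shells \cite{MT2}. More recently, plate models have been derived directly from the pore scale \cite{BHVZ,Gahn}. For the flexural shell we know of no convergence proof other than the original one.

The proof in \cite{MT} bounds the solution and its time derivative, extracts weak limits, and identifies them using the Korn inequality and the compactness theorem of \cite{CLM,Ciarlet}. The limit strain then contains an unknown membrane part, which enters the pressure equation. A computation of the limit energy shows that this part is zero. Further arguments give uniformity in time and strong convergence of the displacement.

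Our aim is to prove the same theorem more directly, by starting from the solution of the limit model. Its pressure has zero mean across the thickness, and hence so does its stress. Such a stress does no work on any membrane strain. This gives strong convergence for the static elasticity problem loaded by the limit pressure, and the membrane strain never has to be determined. The static solutions satisfy the first Biot equation exactly and the second up to a small residual. Gronwall's lemma and Korn's inequality then give all the convergences at once.

The ingredients have known sources. Comparison with a static solution is the elliptic projection method of finite element analysis; see \cite{Wheeler} and, for Biot's system, \cite{ML,EM}. Correctors for the poroelastic plate appear in \cite{MCM}. We work with Cartesian components of the displacement, as Blouza and Le Dret \cite{BLD} do for Koiter's model, and so need no expansion of Christoffel symbols. Lemmas \ref{lKorn} and \ref{lcomp} below are results of \cite{CLM}, for which we supply short proofs. The first, which also has a constructive proof in \cite{MN}, is obtained by the classical argument for Korn's inequality \cite{DL} with the thickness kept track of. Beyond elementary Hilbert and Sobolev space theory, we quote only Ne\v cas' inequality on a fixed domain and Lions' theorem on linear parabolic equations. Both are stated where they are used.

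\section{Geometry of the shell and the three-dimensional problem}

The indices $\mu,\nu,\kappa,\tau$ take values in $\{1,2\}$, Latin indices take values in $\{1,2,3\}$, and repeated indices are summed. For matrices, $A:B=\tr(AB^T)$.

Let $\omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary, and let $\Xb\in C^3(\overline\omega;\R^3)$ be an injective immersion. Put $\ab_\mu=\p_\mu\Xb$ and $\ab_3=\ab_1\times\ab_2/|\ab_1\times\ab_2|$, and let $(\ab^i)$ be the basis dual to $(\ab_i)$. We use the notation
\begin{gather*}
\Qb=[\,\ab^1\ \ab^2\ \ab^3\,],\qquad \Ab^c=(\ab^\mu\cdot\ab^\nu),\qquad a=\det(\ab_\mu\cdot\ab_\nu),\qquad
\Gamma^\kappa_{\mu\nu}=\ab^\kappa\cdot\p_\nu\ab_\mu,\\
b_{\mu\nu}=\ab_3\cdot\p_\nu\ab_\mu,\qquad b^\kappa_\mu=(\ab^\kappa\cdot\ab^\tau)b_{\tau\mu},\qquad
b^\kappa_\mu|_\nu=\p_\nu b^\kappa_\mu+\Gamma^\kappa_{\nu\tau}b^\tau_\mu-\Gamma^\tau_{\mu\nu}b^\kappa_\tau .
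\end{gather*}
A displacement $\Qb\vb=v_i\ab^i$ of the surface has the membrane and bending strains
\begin{align}
\gamma_{\mu\nu}(\vb)&=\tfrac12(\p_\mu v_\nu+\p_\nu v_\mu)-\Gamma^\kappa_{\mu\nu}v_\kappa-b_{\mu\nu}v_3,\label{gamma}\\
\rho_{\mu\nu}(\vb)&=\p_{\mu\nu}v_3-\Gamma^\kappa_{\mu\nu}\p_\kappa v_3
+b^\kappa_\mu(\p_\nu v_\kappa-\Gamma^\tau_{\nu\kappa}v_\tau)+b^\kappa_\mu|_\nu v_\kappa\notag\\
&\qquad+b^\kappa_\nu(\p_\mu v_\kappa-\Gamma^\tau_{\mu\kappa}v_\tau)-b^\kappa_\mu b_{\kappa\nu}v_3 .\label{rho}
\end{align}

Let $\Omega=\omega\times(-\frac12,\frac12)$, with points $z=(y,z_3)$, faces $\Sigma_\pm=\omega\times\{\pm\frac12\}$ and lateral boundary $\Gamma=\p\omega\times(-\frac12,\frac12)$. The shell of thickness $\eps$ is $\rb_\eps(\Omega)$, where
$$
\rb_\eps(z)=\Xb(y)+\eps z_3\ab_3(y).
$$
In dimensionless form, on the time scale of diffusion across the thickness, Biot's equations for the displacement $\tilde\ub$ and the pressure $\tilde p$ are
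\begin{equation}\label{biot}
\dive\big(\cC\sym\nabla\tilde\ub-\alpha\tilde p\,\Ib\big)=0,\qquad
\p_t(\beta\tilde p+\alpha\dive\tilde\ub)-\eps^2\Delta\tilde p=0,
\end{equation}
with $\cC\Eb=\lambda(\tr\Eb)\Ib+2\Eb$. As in \cite{MT}, where $\lambda$ is denoted by $\tilde\lambda$, the storage coefficient $\beta$ is positive and $\cC$ is positive definite, that is, $\lambda>-2/3$. The lateral boundary is clamped and impermeable. On the two faces the traction is $\eps^3\tilde\cP_\pm$ and the outward normal derivative of $\tilde p$ is $\mp V$. The initial pressure is zero.

Section \ref{s3} rescales this problem and states the results. Section \ref{s4} contains the estimates for thin shells, and Section \ref{s5} the convergence proof. A geometric computation and the proof of well-posedness are in the Appendix.

\section{The scaled problem and the main results}\label{s3}

\subsection{The problem on the fixed domain}

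Let $\p^\eps=(\p_1,\p_2,\eps^{-1}\p_3)$ and $\gb_i=\p_i^\eps\rb_\eps$, so that
$$
\gb_\mu=\ab_\mu+\eps z_3\p_\mu\ab_3,\qquad \gb_3=\ab_3 .
$$
Fix $\eps_0\le1$ so small that $(\gb_i)$ is a basis on $\overline\Omega$ for all $\eps\le\eps_0$. Let $(\gb^i)$ be the dual basis; then $\gb^3=\ab_3$ and $\gb^\mu\cdot\ab_3=0$. Set $\Qb(\eps)=[\,\gb^1\ \gb^2\ \gb^3\,]$ and $g(\eps)=\det(\gb_i\cdot\gb_j)$. Since $\ab_3\in C^2(\overline\omega;\R^3)$,
\begin{equation}\label{coef}
\Qb(\eps)^{\pm1}=\Qb^{\pm1}+O(\eps),\qquad \sqrt{g(\eps)}=\sqrt a+O(\eps)\qquad\text{in }C^1(\overline\Omega).
\end{equation}
We put $\Qb(0)=\Qb$ and $g(0)=a$. Throughout, $\|\cdot\|$ is the $L^2$ norm, $(\cdot,\cdot)_\eps$ is the scalar product of $L^2(\Omega)$ with weight $\sqrt{g(\eps)}$, and $\overline f=\int_{-1/2}^{1/2}f\,dz_3$. Constants $C$ do not depend on $\eps$ or $t$.

The gradient in the physical variables becomes $Dq=(\p^\eps_iq)\,\gb^i$. In particular,
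\begin{equation}\label{D}
\eps Dq=\eps(\p_\mu q)\,\gb^\mu+(\p_3q)\,\ab_3,\qquad \ab_3\cdot\eps Dq=\p_3q .
\end{equation}
For a vector field $\Wb$ let $(D\Wb)_{jk}=D_kW_j$, and let $\vb=\Qb(\eps)^{-1}\Wb$ be the vector of its covariant components $v_j=\Wb\cdot\gb_j$. By the product rule, the curvilinear strain of \cite{MT} is
$$
\gamma^\eps_{ij}(\vb):=\tfrac12(\p^\eps_iv_j+\p^\eps_jv_i)-(\gb^k\cdot\p^\eps_i\gb_j)\,v_k
=\tfrac12(\p^\eps_i\Wb\cdot\gb_j+\p^\eps_j\Wb\cdot\gb_i)=:\gamma^\eps_{ij}[\Wb].
$$
Round brackets will always contain covariant components, and square brackets the field itself. The scaled Cartesian strain is
\begin{equation}\label{E}
\Eb_\eps[\Wb]:=\eps^{-1}\sym D\Wb=\eps^{-1}\Qb(\eps)\,\gamb^\eps[\Wb]\,\Qb(\eps)^T .
\end{equation}

Write $\tilde\ub\circ\rb_\eps=\Ub(\eps)=\Qb(\eps)\ub(\eps)$, $\tilde p\circ\rb_\eps=\eps\pi(\eps)$ and $\tilde\cP_\pm\circ\rb_\eps=(\cP_\pm)_i\,\gb_i$. With $\cP=(\cP_+,\cP_-)$ and $0\le\eps\le\eps_0$, the data enter through
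\begin{align*}
F_\eps(\cP;\Wb)&=\sum_\pm\int_{\Sigma_\pm}\cP_\pm\cdot\Qb(\eps)^{-1}\Wb\,\sqrt{g(\eps)}\,dy,\\
G_\eps(V;q)&=\int_{\Sigma_-}Vq\sqrt{g(\eps)}\,dy-\int_{\Sigma_+}Vq\sqrt{g(\eps)}\,dy .
\end{align*}
Let $\cV=\{\Wb\in H^1(\Omega;\R^3):\Wb|_\Gamma=0\}$. The weak form of \eqref{biot} is to find $\{\Ub(\eps),\pi(\eps)\}\in H^1(0,T;\cV\times H^1(\Omega))$ with $\pi(\eps)|_{t=0}=0$ such that, for a.e.\ $t$ and all $\Wb\in\cV$, $q\in H^1(\Omega)$,
\begin{align}
\big(\cC\Eb_\eps[\Ub(\eps)]-\alpha\pi(\eps)\Ib,\ \Eb_\eps[\Wb]\big)_\eps&=F_\eps(\cP;\Wb),\label{P1}\\
\big(\p_t\{\beta\pi(\eps)+\alpha\tr\Eb_\eps[\Ub(\eps)]\},\,q\big)_\eps+\big(\eps D\pi(\eps),\eps Dq\big)_\eps&=G_\eps(V;q).\label{P2}
\end{align}
By \eqref{E}, this is the scaled problem of \cite[Section 3.3]{MT} for $\{\ub(\eps),\pi(\eps)\}$, divided by $\eps^3$.

\subsection{The limit problem, existence and uniqueness}

The spaces for the limit problem are
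\begin{gather*}
\cV_F=\{\vb\in H^1(\omega)\times H^1(\omega)\times H^2(\omega):\ \gamb(\vb)=0,\ \ \vb=0\text{ and }\p_nv_3=0\text{ on }\p\omega\},\\
Y=\{q\in L^2(\Omega):\ \p_3q\in L^2(\Omega)\}.
\end{gather*}
The elasticity tensor of the shell, written $\tilde\cC(\Ab^c\rhob)\Ab^c$ in \cite{MT}, is
$$
\cA\rhob=\frac{2\lambda}{\lambda+2}(\Ab^c:\rhob)\Ab^c+2\Ab^c\rhob\Ab^c .
$$
It is uniformly positive definite on symmetric $2\times2$ matrices, because $2\lambda/(\lambda+2)>-1$.

The flexural model is to find $\{\ub,\pi^0\}\in C([0,T];\cV_F\times L^2(\Omega))$, with $\pi^0\in L^2(0,T;Y)$ and $\pi^0|_{t=0}=0$, such that for all $\vb\in\cV_F$ and $q\in Y$
\begin{gather}
\frac1{12}\int_\omega\cA\rhob(\ub):\rhob(\vb)\sqrt a\,dy+\frac{2\alpha}{\lambda+2}\big(z_3\pi^0,\Ab^c:\rhob(\vb)\big)_0
=\int_\omega(\cP_++\cP_-)\cdot\vb\sqrt a\,dy,\label{L1}\\
\frac d{dt}\Big(\Big(\beta+\frac{\alpha^2}{\lambda+2}\Big)\pi^0-\frac{2\alpha}{\lambda+2}z_3\Ab^c:\rhob(\ub),\ q\Big)_0+(\p_3\pi^0,\p_3q)_0=G_0(V;q).\label{L2}
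\end{gather}
The second equation is understood in $\mathcal D'(0,T)$. The hypotheses on the data are those of \cite{MT}.

\begin{assumption}\label{A}
$\cP_\pm\in H^2(0,T;L^2(\omega;\R^3))$ and $V\in H^1(0,T;L^2(\omega))$, and these functions vanish at $t=0$.
\end{assumption}

\begin{proposition}\label{pwp}
Under Assumption \ref{A}, problems \eqref{P1}--\eqref{P2} and \eqref{L1}--\eqref{L2} each have exactly one solution, and both solutions vanish at $t=0$. Moreover, $\{\ub,\pi^0\}\in H^1(0,T;\cV_F\times Y)$.
\end{proposition}

Well-posedness is known from \cite{MCM,MT}. For completeness we prove the proposition in Section \ref{awp}.

\subsection{Convergence results}

We write $\diag(M,m)$ for the $3\times3$ matrix with the $2\times2$ block $M$ and the entry $m$ on its diagonal. For $\ub\in\cV_F$ and $p\in L^2(\Omega)$ define
\begin{equation}\label{g0}
\gamb^0(\ub,p)=\diag\Big(-z_3\rhob(\ub),\ \frac{\alpha p+\lambda z_3\Ab^c:\rhob(\ub)}{\lambda+2}\Big),\qquad
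\Sb(\ub,p)=-z_3\cA\rhob(\ub)-\frac{2\alpha}{\lambda+2}\,p\,\Ab^c .
\end{equation}

\begin{theorem}[Mikeli\'c and Tamba\v ca {\cite[Theorem 6]{MT}}]\label{tmain}
Under Assumption \ref{A}, the following strong convergences hold as $\eps\to0$:
\begin{align*}
\ub(\eps)&\to\ub&&\text{in }C([0,T];H^1(\Omega;\R^3)),\\
\eps^{-1}\gamb^\eps(\ub(\eps))&\to\gamb^0(\ub,\pi^0)&&\text{in }C([0,T];L^2(\Omega;\R^{3\times3})),\\
\pi(\eps)&\to\pi^0&&\text{in }C([0,T];L^2(\Omega)),\\
\p_3\pi(\eps)&\to\p_3\pi^0&&\text{in }L^2(0,T;L^2(\Omega)).
\end{align*}
\end{theorem}

\begin{corollary}\label{cstress}
The scaled stress $\cC\Eb_\eps[\Ub(\eps)]-\alpha\pi(\eps)\Ib$ converges in $C([0,T];L^2(\Omega;\R^{3\times3}))$ to the tensor $\sigma^0$ given by $\Qb^T\sigma^0\Qb=\diag(\Sb(\ub,\pi^0),0)$.
\end{corollary}

The standing hypothesis $\cV_F\ne\{0\}$ of \cite{MT} is not needed in the proofs.

\section{A priori estimates}\label{s4}

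The estimates of this section concern arbitrary displacement fields and do not involve time.

\begin{lemma}\label{lKorn}
For all $0<\eps\le\eps_0$ and $\Wb\in\cV$,
$$
\|\Wb\|_{H^1(\Omega)}+\eps^{-1}\|\p_3\Wb\|\le C\|\Eb_\eps[\Wb]\| .
$$
\end{lemma}

\begin{proof}
We use Ne\v cas' inequality \cite[Chapter I, Corollary 2.1]{GR}: on the bounded connected Lipschitz domain $\Omega$, one has $\inf_{c\in\R}\|f-c\|\le C\|\nabla f\|_{H^{-1}(\Omega)}$ for all $f\in L^2(\Omega)$.

Write $D\Wb=\eps\Eb+\Kb$, where $\Eb=\Eb_\eps[\Wb]$ and $\Kb$ is skew-symmetric. The operators $D_k$ are the Cartesian derivatives transported by the local $C^2$ diffeomorphism $\rb_\eps$. Hence they commute, and $\p_i=(\p_i\rb_\eps)_lD_l$. For smooth $\Wb$ this gives
$$
\p_iK_{jk}=(\p_i\rb_\eps)_l\,D_lK_{jk}=(\p_i\rb_\eps)_l\,\big(\eps D_kE_{jl}-\eps D_jE_{kl}\big).
$$
By \eqref{coef} and \eqref{D}, the right-hand side is a sum of first derivatives of $\Eb$ with coefficients bounded in $C^1(\overline\Omega)$ uniformly in $\eps$. Therefore $\|\nabla\Kb\|_{H^{-1}(\Omega)}\le C\|\Eb\|$, and by density this holds for every $\Wb\in H^1(\Omega;\R^3)$. Ne\v cas' inequality provides a constant skew-symmetric matrix $\Kb_0$ with
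$$
\|D(\Wb-\Kb_0\rb_\eps)\|=\|D\Wb-\Kb_0\|\le C\|\Eb\| .
$$

It remains to bound $\Kb_0$. We have $|\nabla f|\le C|Df|$ and $\Wb|_\Gamma=0$. So the Poincar\'e and trace inequalities give a vector $\mathbf c$ with $\|\Kb_0\rb_\eps+\mathbf c\|_{L^2(\Gamma)}\le C\|\Eb\|$. Averaging in $z_3$ yields
$$
\|\Kb_0\Xb+\mathbf c\|_{L^2(\p\omega)}\le C\|\Eb\| .
$$
The left-hand side is a norm on the six-dimensional space of pairs $(\Kb_0,\mathbf c)$. Indeed, the zeros of a nonzero infinitesimal rigid motion lie on a line, whereas $\Xb(\p\omega)$ contains a simple closed curve. Thus $|\Kb_0|\le C\|\Eb\|$, and so $\|D\Wb\|\le C\|\Eb\|$. The lemma follows from $\p^\eps_i\Wb=(D\Wb)\gb_i$ and Poincar\'e's inequality in $\cV$.
\end{proof}

For a field $\Wb$ on $\omega$, or on $\Omega$ with $z_3$ as a parameter, define
\begin{gather*}
\gamma_{\mu\nu}[\Wb]=\tfrac12(\p_\mu\Wb\cdot\ab_\nu+\p_\nu\Wb\cdot\ab_\mu),\qquad
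\chi_{\mu\nu}[\Wb]=\tfrac12(\p_\mu\Wb\cdot\p_\nu\ab_3+\p_\nu\Wb\cdot\p_\mu\ab_3),\\
\thb[\Wb]=-(\p_\mu\Wb\cdot\ab_3)\,\ab^\mu .
\end{gather*}
The components of the three-dimensional strain are then, exactly,
\begin{equation}\label{comp}
\begin{gathered}
\gamma^\eps_{\mu\nu}[\Wb]=\gamma_{\mu\nu}[\Wb]+\eps z_3\chi_{\mu\nu}[\Wb],\\
2\gamma^\eps_{\mu3}[\Wb]=\p_\mu\Wb\cdot\ab_3+\eps^{-1}\p_3\Wb\cdot\gb_\mu,\qquad
\gamma^\eps_{33}[\Wb]=\eps^{-1}\p_3\Wb\cdot\ab_3 .
\end{gathered}
\end{equation}
In Section \ref{ageo} we check that $\vb\mapsto\Wb=\Qb\vb$ is an isomorphism of $\cV_F$ onto
\begin{equation}\label{WF}
\cW_F=\{\Wb\in H^1_0(\omega;\R^3):\ \gamb[\Wb]=0,\ \thb[\Wb]\in H^1_0(\omega;\R^3)\},
\end{equation}
normed by $\|\Wb\|_{H^1}+\|\thb[\Wb]\|_{H^1}$, and that
\begin{equation}\label{rhoW}
\rhob(\vb)=\rhob[\Wb]:=-\gamb[\thb[\Wb]]-\chib[\Wb].
\end{equation}

For $\Wb\in H^1_0(\omega;\R^3)$, the plane field $w=(\Wb\cdot\ab_1,\Wb\cdot\ab_2)$ satisfies
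\begin{equation}\label{K2}
(\sym\nabla w)_{\mu\nu}=\gamma_{\mu\nu}[\Wb]+\Wb\cdot\p_\mu\ab_\nu,\qquad
\|w\|_{H^1(\omega)}\le C\big(\|\gamb[\Wb]\|+\|\Wb\|\big).
\end{equation}
The inequality follows from the identity, since integration by parts gives $\|\nabla w\|^2\le2\|\sym\nabla w\|^2$ on $H^1_0(\omega;\R^2)$.

\begin{lemma}\label{lcomp}
Let $\eps\to0$ along a sequence, and let $\Wb_\eps\in\cV$ satisfy $\|\Eb_\eps[\Wb_\eps]\|\le C$. Then there are $\Wb\in\cW_F$ and $\xib\in L^2(\omega;\R^{2\times2})$ such that, along a subsequence,
$$
\Wb_\eps\rightharpoonup\Wb\ \text{ in }H^1(\Omega;\R^3),\qquad
\eps^{-1}\gamma^\eps_{\mu\nu}[\Wb_\eps]\rightharpoonup\xi_{\mu\nu}-z_3\rho_{\mu\nu}[\Wb]\ \text{ in }L^2(\Omega).
$$
\end{lemma}

\begin{proof}
Write $\Wb_\eps=\overline{\Wb}_\eps+\eps\Phib_\eps$, so that $\overline{\Phib}_\eps=0$. By Lemma \ref{lKorn}, $\Wb_\eps$ is bounded in $H^1$ and $\p_3\Phib_\eps$ is bounded in $L^2$. Hence $\Phib_\eps$ is bounded in $Y^3$. Along a subsequence, $\Wb_\eps\rightharpoonup\Wb$ in $H^1$ and $\Phib_\eps\rightharpoonup\Phib$ in $Y^3$. The limit $\Wb$ does not depend on $z_3$, so it lies in $H^1_0(\omega;\R^3)$. Since $\gamb^\eps[\Wb_\eps]\to0$ in $L^2$, formulas \eqref{comp} give
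$$
\gamb[\Wb]=0,\qquad \p_3\Phib\cdot\ab_\mu=-\p_\mu\Wb\cdot\ab_3,\qquad \p_3\Phib\cdot\ab_3=0 .
$$
As $\overline\Phib=0$, this means that $\Phib=z_3\thb$ with $\thb=\thb[\Wb]$. Next, by \eqref{comp},
\begin{equation}\label{split}
\eps^{-1}\gamma^\eps_{\mu\nu}[\Wb_\eps]=\eps^{-1}\gamma_{\mu\nu}[\overline{\Wb}_\eps]+\gamma_{\mu\nu}[\Phib_\eps]+z_3\chi_{\mu\nu}[\Wb_\eps].
\end{equation}
The left-hand side and the last term are bounded in $L^2(\Omega)$. The other two terms are orthogonal in $L^2(\Omega)$, because one is independent of $z_3$ and the other has zero mean in $z_3$. So each of them is bounded, and we may assume that $\eps^{-1}\gamb[\overline{\Wb}_\eps]\rightharpoonup\xib$.

Applying \eqref{K2} on almost every slice $z_3=\text{const}$, we see that $\Phib_\eps\cdot\ab_\mu$ is bounded in $L^2(-\frac12,\frac12;H^1_0(\omega))$. It therefore converges weakly in that space to $z_3\thb\cdot\ab_\mu$. Since $\thb$ is tangential, $\thb\in H^1_0(\omega;\R^3)$, that is, $\Wb\in\cW_F$. The identity in \eqref{K2} also gives $\gamb[\Phib_\eps]\rightharpoonup z_3\gamb[\thb]$. Now pass to the limit in \eqref{split} and use \eqref{rhoW}.
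\end{proof}

The last lemma goes in the opposite direction, from the surface to the shell.

\begin{lemma}\label{lKL}
Let $\Wb\in\cW_F$ and $\thb=\thb[\Wb]$, and let $h\in H^1(\Omega)$ vanish on $\Gamma$. Then $\Zb=\Wb+\eps z_3\thb+\eps^2h\,\ab_3$ belongs to $\cV$, and
\begin{equation}\label{KL}
\begin{gathered}
\eps^{-1}\gamma^\eps_{\mu\nu}[\Zb]=-z_3\rho_{\mu\nu}[\Wb]+\eps z_3^2\chi_{\mu\nu}[\thb]+\eps h\,\gamma^\eps_{\mu\nu}[\ab_3],\\
\eps^{-1}\gamma^\eps_{\mu3}[\Zb]=\tfrac12\eps\,\p_\mu h,\qquad \eps^{-1}\gamma^\eps_{33}[\Zb]=\p_3h .
\end{gathered}
\end{equation}
Moreover, $\|\Wb\|_{H^1}+\|\thb\|_{H^1}\le C\|\rhob[\Wb]\|$.
\end{lemma}

\begin{proof}
Substitute $\Zb$ in \eqref{comp}, and use \eqref{rhoW}, $\gamb[\Wb]=0$ and $\thb\cdot\ab_3=\gb_\mu\cdot\ab_3=0$. The only cancellation to be noticed is
$$
2\gamma^\eps_{\mu3}[\Wb+\eps z_3\thb]=(\p_\mu\Wb\cdot\ab_3+\thb\cdot\ab_\mu)+\eps z_3\,\p_\mu(\thb\cdot\ab_3)=0 .
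$$
This proves \eqref{KL}. Taking $h=0$, applying Lemma \ref{lKorn} to $\Zb$ and letting $\eps\to0$, we get $\|\Wb\|_{H^1}\le C\|\rhob[\Wb]\|$. The bound for $\thb$ follows from \eqref{K2} applied to $\thb$, since $\gamb[\thb]=-\rhob[\Wb]-\chib[\Wb]$ and $\|\thb\|\le C\|\Wb\|_{H^1}$.
\end{proof}

\section{Convergence to the limit model}\label{s5}

The proof has four steps. The first two treat the static problem. The third uses it to build comparison functions, and the fourth estimates their distance from the solution.

Functions in $Y$ have no tangential derivatives, so we need to smooth them in $y$. Let $J_\eps f$ be obtained by setting $f$ equal to zero outside $\{y\in\omega:\operatorname{dist}(y,\p\omega)>2\sqrt\eps\}$ and convolving in $y$ with a standard mollifier of radius $\sqrt\eps$. The linear operator $J_\eps$ commutes with $\p_3$ and maps $Y$ continuously into $H^1(\Omega)$. For $f\in L^2(\Omega)$, the function $J_\eps f$ vanishes near $\Gamma$, and
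\begin{equation}\label{J}
\|J_\eps f\|\le\|f\|,\qquad J_\eps f\to f\ \text{ in }L^2(\Omega),\qquad \eps\|\p_\mu J_\eps f\|\le C\sqrt\eps\,\|f\| .
\end{equation}

\medskip
\textsc{Step 1} (The limit stress).
For $\ub\in\cV_F$ and $p\in L^2(\Omega)$ put
$$
\gamb^0=\gamb^0(\ub,p),\qquad \Eb^0=\Qb\gamb^0\Qb^T,\qquad \sigma^0=\cC\Eb^0-\alpha p\,\Ib .
$$
From $\Qb^T\Qb=\diag(\Ab^c,1)$ we obtain
\begin{equation}\label{trace}
\tr\Eb^0=\frac{\alpha p-2z_3\Ab^c:\rhob(\ub)}{\lambda+2},\qquad \lambda\tr\Eb^0-\alpha p=-2\gamma^0_{33},
\end{equation}
and consequently
\begin{equation}\label{stress}
\Qb^T\sigma^0\Qb=-2\gamma^0_{33}\,\Qb^T\Qb+2\,\Qb^T\Qb\,\gamb^0\,\Qb^T\Qb=\diag(\Sb(\ub,p),0).
\end{equation}
Suppose now that $\overline p=0$ and that $\ub$ satisfies \eqref{L1} with $p$ in place of $\pi^0$. Then
\begin{equation}\label{key}
\big(\Sb(\ub,p),\ \xib-z_3\rhob[\Wb]\big)_0=F_0(\cP;\Wb)\qquad\text{for all }\Wb\in\cW_F,\ \xib\in L^2(\omega;\R^{2\times2}).
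\end{equation}
Indeed, $\Sb(\ub,p)$ has zero mean in $z_3$ by \eqref{g0}, so $\xib$ contributes nothing. What remains is \eqref{L1} with $\vb=\Qb^{-1}\Wb$.

\medskip
\textsc{Step 2} (The static problem).
Given time-independent data $\cP_\pm\in L^2(\omega;\R^3)$ and $p\in L^2(\Omega)$, let $\cT_\eps(\cP,p)\in\cV$ be the solution of
\begin{equation}\label{static}
\big(\cC\Eb_\eps[\cT_\eps(\cP,p)]-\alpha(J_\eps p)\Ib,\ \Eb_\eps[\Wb]\big)_\eps=F_\eps(\cP;\Wb),\qquad\Wb\in\cV .
\end{equation}
By Lemma \ref{lKorn}, the trace inequality and the Lax--Milgram lemma, $\cT_\eps$ is a well-defined linear map, and
\begin{equation}\label{Tbound}
\|\cT_\eps(\cP,p)\|_{H^1}+\|\Eb_\eps[\cT_\eps(\cP,p)]\|\le C(\|\cP\|+\|p\|).
\end{equation}

\begin{proposition}\label{pstatic}
Let $\overline p=0$, and let $\ub\in\cV_F$ satisfy \eqref{L1} with $p$ in place of $\pi^0$. Then $\cT_\eps(\cP,p)\to\Qb\ub$ strongly in $H^1(\Omega;\R^3)$, and $\Eb_\eps[\cT_\eps(\cP,p)]\to\Eb^0$ strongly in $L^2(\Omega;\R^{3\times3})$.
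\end{proposition}

\begin{proof}
Set $\Ub=\Qb\ub$ and
$$
\Zb_\eps=\Ub+\eps z_3\thb[\Ub]+\eps^2h_\eps\ab_3,\qquad h_\eps=J_\eps\int_0^{z_3}\gamma^0_{33}(y,s)\,ds .
$$
By \eqref{KL} and \eqref{J}, $\Zb_\eps\to\Ub$ in $H^1$ and $\Eb_\eps[\Zb_\eps]\to\Eb^0$ in $L^2$. Hence $\sigma_\eps:=\cC\Eb_\eps[\Zb_\eps]-\alpha(J_\eps p)\Ib\to\sigma^0$ in $L^2$. Testing \eqref{static} with the difference $\Wb_\eps=\cT_\eps(\cP,p)-\Zb_\eps$ gives
\begin{equation}\label{cea}
\big(\cC\Eb_\eps[\Wb_\eps],\Eb_\eps[\Wb_\eps]\big)_\eps
=F_\eps(\cP;\Wb_\eps)-\big(\Qb(\eps)^T\sigma_\eps\Qb(\eps),\ \eps^{-1}\gamb^\eps[\Wb_\eps]\big)_\eps .
\end{equation}
By \eqref{Tbound}, $\Eb_\eps[\Wb_\eps]$ is bounded. Thus any sequence $\eps\to0$ has a subsequence as in Lemma \ref{lcomp}. By \eqref{coef}, \eqref{stress} and the weak continuity of the trace, the right-hand side of \eqref{cea} tends along this subsequence to
$$
F_0(\cP;\Wb)-\big(\Sb(\ub,p),\ \xib-z_3\rhob[\Wb]\big)_0,
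$$
which is zero by \eqref{key}. Therefore $\Eb_\eps[\Wb_\eps]\to0$ in $L^2$ for the whole family, and $\Wb_\eps\to0$ in $H^1$ by Lemma \ref{lKorn}.
\end{proof}

\textsc{Step 3} (Comparison functions).
From now on $\{\ub,\pi^0\}$ is the solution of \eqref{L1}--\eqref{L2}, and $\Eb^0=\Qb\gamb^0(\ub,\pi^0)\Qb^T$. Take $q$ independent of $z_3$ in \eqref{L2}. The term containing $\rhob(\ub)$, the diffusion term and $G_0(V;q)$ all vanish. Since $\pi^0|_{t=0}=0$, it follows that
$$
\overline{\pi^0}=0\qquad\text{for all }t\in[0,T].
$$
Define
$$
\hat\Ub_\eps(t)=\cT_\eps(\cP(t),\pi^0(t)),\qquad \hat\pi_\eps(t)=J_\eps\pi^0(t).
$$
By Proposition \ref{pwp}, this pair belongs to $H^1(0,T;\cV\times H^1(\Omega))$ and vanishes at $t=0$. By construction it satisfies \eqref{P1}.

By linearity, $\p_t\hat\Ub_\eps=\cT_\eps(\p_t\cP,\p_t\pi^0)$. For a.e.\ $t$, the triple $\p_t\cP,\p_t\pi^0,\p_t\ub$ satisfies the hypotheses of Proposition \ref{pstatic}. That proposition and \eqref{J} give convergence of the time derivatives for a.e.\ $t$, and \eqref{Tbound} and \eqref{J} provide majorants in $L^2(0,T)$. By dominated convergence and the zero initial values,
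\begin{equation}\label{hat}
\hat\Ub_\eps\to\Qb\ub\ \text{ in }H^1(0,T;H^1),\qquad
\Eb_\eps[\hat\Ub_\eps]\to\Eb^0\ \text{ and }\ \hat\pi_\eps\to\pi^0\ \text{ in }H^1(0,T;L^2).
\end{equation}
In the same way, \eqref{D} and \eqref{J} give
\begin{equation}\label{hatD}
\eps D\hat\pi_\eps\to(\p_3\pi^0)\,\ab_3\qquad\text{in }L^2(0,T;L^2).
\end{equation}

Put $\zeta_\eps=\beta\hat\pi_\eps+\alpha\tr\Eb_\eps[\hat\Ub_\eps]$ and $\zeta^0=\beta\pi^0+\alpha\tr\Eb^0$. The residual of the comparison functions in \eqref{P2} is
$$
R_\eps(q)=G_\eps(V;q)-(\p_t\zeta_\eps,q)_\eps-(\eps D\hat\pi_\eps,\eps Dq)_\eps .
$$
By \eqref{trace} and \eqref{D}, equation \eqref{L2} says that, for a.e.\ $t$ and all $q\in H^1(\Omega)$,
$$
0=G_0(V;q)-(\p_t\zeta^0,q)_0-\big((\p_3\pi^0)\ab_3,\eps Dq\big)_0 .
$$
We subtract the two lines. By \eqref{coef} and the trace inequality in the variable $z_3$, we have $|G_\eps(V;q)-G_0(V;q)|\le C\eps\|V\|(\|q\|+\|\p_3q\|)$. Also $\|\p_3q\|\le\|\eps Dq\|$. Hence
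\begin{equation}\label{res}
|R_\eps(q)|\le s_\eps(t)\,\big(\|q\|+\|\eps Dq\|\big),
\end{equation}
where
$$
s_\eps=C\eps\|V\|+\big\|\sqrt{g(\eps)}\,\p_t\zeta_\eps-\sqrt a\,\p_t\zeta^0\big\|
+\big\|\sqrt{g(\eps)}\,\eps D\hat\pi_\eps-\sqrt a\,(\p_3\pi^0)\ab_3\big\| .
$$
By \eqref{hat} and \eqref{hatD}, $s_\eps\to0$ in $L^2(0,T)$.

\medskip
\textsc{Step 4} (The error estimate).
The differences $\Wb=\Ub(\eps)-\hat\Ub_\eps$ and $\varphi=\pi(\eps)-\hat\pi_\eps$ vanish at $t=0$. They satisfy \eqref{P1} with right-hand side $0$ and \eqref{P2} with right-hand side $R_\eps(q)$. Test the first equation with $\p_t\Wb$, test the second with $\varphi$, and add. The coupling terms cancel, and we obtain
$$
\tfrac12\,\mathcal E'+(\eps D\varphi,\eps D\varphi)_\eps=R_\eps(\varphi),\qquad
\mathcal E:=\big(\cC\Eb_\eps[\Wb],\Eb_\eps[\Wb]\big)_\eps+\beta(\varphi,\varphi)_\eps .
$$
By \eqref{res} and Young's inequality, $\mathcal E'+(\eps D\varphi,\eps D\varphi)_\eps\le\mathcal E+Cs_\eps^2$. Gronwall's lemma and Lemma \ref{lKorn} now yield
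\begin{equation}\label{final}
\max_{0\le t\le T}\Big(\|\Wb\|_{H^1}^2+\|\Eb_\eps[\Wb]\|^2+\|\varphi\|^2\Big)+\int_0^T\|\eps D\varphi\|^2\,dt\le C\int_0^Ts_\eps^2\,dt\longrightarrow0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{tmain} and Corollary \ref{cstress}]
Convergence in $H^1(0,T)$ implies convergence in $C([0,T])$. So \eqref{hat}, \eqref{hatD} and \eqref{final} give
\begin{gather*}
\Ub(\eps)\to\Qb\ub\ \text{ in }C([0,T];H^1),\qquad
\Eb_\eps[\Ub(\eps)]\to\Eb^0\ \text{ and }\ \pi(\eps)\to\pi^0\ \text{ in }C([0,T];L^2),\\
\p_3\pi(\eps)=\ab_3\cdot\eps D\pi(\eps)\to\p_3\pi^0\ \text{ in }L^2(0,T;L^2).
\end{gather*}
The theorem follows on returning to covariant components by \eqref{coef} and \eqref{E}. The corollary follows from \eqref{stress}.
\end{proof}

\section{Appendix}

\subsection{Cartesian form of the surface strains}\label{ageo}

We verify \eqref{WF} and \eqref{rhoW}; compare \cite{BLD}. Let $\Wb=\Qb\vb$, so that $v_i=\Wb\cdot\ab_i$. The formulas of Gauss and Weingarten, $\p_\nu\ab_\mu=\Gamma^\kappa_{\mu\nu}\ab_\kappa+b_{\mu\nu}\ab_3$ and $\p_\mu\ab_3=-b^\kappa_\mu\ab_\kappa$, give
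\begin{equation}\label{GW}
\p_\mu\Wb\cdot\ab_\kappa=\p_\mu v_\kappa-\Gamma^\tau_{\mu\kappa}v_\tau-b_{\mu\kappa}v_3,\qquad
\phi_\mu:=\p_\mu\Wb\cdot\ab_3=\p_\mu v_3+b^\kappa_\mu v_\kappa .
\end{equation}
The first formula shows that $\gamb[\Wb]=\gamb(\vb)$. Now let $\vb\in H^1_0(\omega;\R^3)$. As $b^\kappa_\mu\in C^1(\overline\omega)$, the second formula shows that $\thb=\thb[\Wb]=-\phi_\mu\ab^\mu$ is in $H^1_0$ if and only if $\nabla v_3$ is. This in turn means that $v_3\in H^2(\omega)$ and $\p_nv_3=0$ on $\p\omega$. Thus $\Qb\cV_F=\cW_F$, and the same formula gives the equivalence of the norms.

Applying the first formula in \eqref{GW} to $\thb$ and to $\Wb$, we find
\begin{align*}
-\p_\nu\thb\cdot\ab_\mu&=\p_\nu\phi_\mu-\Gamma^\kappa_{\mu\nu}\phi_\kappa
=\p_{\mu\nu}v_3-\Gamma^\kappa_{\mu\nu}\p_\kappa v_3+b^\kappa_\mu(\p_\nu v_\kappa-\Gamma^\tau_{\nu\kappa}v_\tau)+b^\kappa_\mu|_\nu v_\kappa,\\
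-\p_\mu\Wb\cdot\p_\nu\ab_3&=b^\kappa_\nu(\p_\mu v_\kappa-\Gamma^\tau_{\mu\kappa}v_\tau)-b^\kappa_\nu b_{\kappa\mu}v_3 .
\end{align*}
Since $b^\kappa_\nu b_{\kappa\mu}=b^\kappa_\mu b_{\kappa\nu}$, the sum of these lines is \eqref{rho}. It is symmetric in $\mu,\nu$ by the Codazzi equations $b^\kappa_\mu|_\nu=b^\kappa_\nu|_\mu$. Symmetrizing the left-hand sides gives \eqref{rhoW}.

\subsection{Proof of Proposition \ref{pwp}}\label{awp}

We eliminate the displacement, as is usual for Biot's system (see \cite{Showalter,MCM}), and apply Lions' theorem \cite[Chapter 3]{LM} in the following form.

\begin{quote}\em
Let $N\subset H$ be separable Hilbert spaces with dense continuous embedding. Let $\mathfrak d$ be a nonnegative symmetric bilinear form on $N$ such that $\mathfrak d(q,q)+\|q\|_H^2$ is equivalent to $\|q\|_N^2$. For $f\in L^2(0,T;N')$ and $p_0\in H$ there is a unique $p\in L^2(0,T;N)\cap C([0,T];H)$ such that $p(0)=p_0$ and $\frac d{dt}(p,q)_H+\mathfrak d(p,q)=f(q)$ in $\mathcal D'(0,T)$ for all $q\in N$.
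\end{quote}

Both of our problems have the form
$$
\mathfrak a(u,v)=F(v)+\mathfrak b(v,p),\qquad
\frac d{dt}\big\{\mathfrak c(p,q)+\mathfrak b(u,q)\big\}+\mathfrak d(p,q)=G(q),\qquad p(0)=0,
$$
for all $v\in M$ and $q\in N$. In the three-dimensional problem,
$$
M=\cV,\qquad N=H^1(\Omega),\qquad \mathfrak b(\Wb,q)=\alpha(\tr\Eb_\eps[\Wb],q)_\eps .
$$
In the limit problem,
$$
M=\cV_F,\qquad N=Y,\qquad \mathfrak b(\vb,q)=-\tfrac{2\alpha}{\lambda+2}\big(z_3\Ab^c:\rhob(\vb),q\big)_0 .
$$
The symmetric form $\mathfrak a$ is coercive on $M$, by Lemma \ref{lKorn} and Lemma \ref{lKL} respectively. In both cases $\mathfrak b$ is bounded on $M\times L^2(\Omega)$, $\mathfrak c$ is an equivalent scalar product on $L^2(\Omega)$, and $\mathfrak d$ is as in Lions' theorem. By Assumption \ref{A}, $F\in H^2(0,T;M')$, $G\in H^1(0,T;N')$, $F(0)=0$ and $G(0)=0$.

The first equation is equivalent to $u=u_F+Lp$, where $\mathfrak a(u_F,\cdot)=F$ and $\mathfrak a(Lp,\cdot)=\mathfrak b(\cdot,p)$. Since $\mathfrak b(Lp,q)=\mathfrak a(Lp,Lq)$, the second equation becomes
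$$
\frac d{dt}(p,q)_H+\mathfrak d(p,q)=f(q),\qquad
(p,q)_H:=\mathfrak c(p,q)+\mathfrak a(Lp,Lq),\qquad f:=G-\mathfrak b(\p_tu_F,\cdot).
$$
Here $(\cdot,\cdot)_H$ is an equivalent scalar product on $H=L^2(\Omega)$. Lions' theorem gives existence and uniqueness.

For the regularity in time, note that $f\in H^1(0,T;N')$. Because $G(0)=0$, we also have $f(0)=(p_1,\cdot)_H$ for some $p_1\in H$. Let $p'$ be the solution with right-hand side $\p_tf$ and initial value $p_1$. Then $\int_0^tp'(s)\,ds$ is a solution with right-hand side $f$ and initial value $0$, so it equals $p$. Hence $p\in H^1(0,T;N)$ and $u=u_F+Lp\in H^1(0,T;M)$, with $u(0)=0$. \qed

\end{document}
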